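\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{con}[lemma]{Conjecture}
\newtheorem{prob}[lemma]{Problem}
\def\bproof{\par\noindent{\bf Proof.\enspace}\rm}
\newcommand{\eproof}{\hfill$\bullet$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Planar isostatic graphs with $2.786^n$ equivalent real realisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jackson and Owen showed that the edge lengths of a planar isostatic graph on $n$ vertices can always be chosen so that it has at least $2^{n-3}$ pairwise non-congruent realisations in $\R^2$. We consider how much larger this number can be. We construct planar isostatic graphs with at least $(\gamma-o(1))^n$ such realisations, where
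$$\gamma=\frac{\Gamma(1/4)^4}{2\pi^3}=2.7864\ldots$$
The best published growth rates, even without planarity, are about $2.38$ for real realisations and $2.60$ for complex realisations. Our graphs are square grids with some chords added in the outer face. We bound their number of real realisations by an eigenvalue of a transfer matrix, and construct a large eigenvalue by a nested Bethe ansatz.
\end{abstract}

\section{Introduction}

A generic realisation of a rigid graph $G$ in the plane shares its edge lengths with only finitely many other realisations, up to congruence. Jackson and Owen \cite{JO} proved that the number $c(G)$ of these realisations in $\C^2$ depends only on $G$. The number in $\R^2$ also depends on the lengths, and we denote its maximum by $r(G)$. They showed that $r(G)\geq 2^{n-3}$ for every planar isostatic graph on $n$ vertices, with equality for an infinite family, and asked how fast $c(G)$ can grow with $n$.

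Published lower bounds on the growth rate come from gluing together copies of one small graph. For real realisations, Borcea and Streinu \cite{BS} obtained the rate $12^{1/3}\approx2.29$, Emiris and Moroz \cite{EM} obtained $28^{1/4}\approx2.30$, and Bartzos, Emiris, Legersk\'y and Tsigaridas \cite{BELT} reached about $2.38$ by a numerical search. For complex realisations, computer searches gave $2.507$ in the work of Grasegger, Koutschan and Tsigaridas \cite{GKT} and $2.5997$ in that of Grasegger \cite{G}. Bartzos, Emiris and Tzamos \cite{BET} proved an upper bound of about $3.464$.

We will show that there are planar isostatic graphs $G$ on $n$ vertices with
$$r(G)\geq(\gamma-o(1))^n,\qquad\mbox{where }\gamma=\Gamma(1/4)^4/(2\pi^3)=2.7864\ldots,$$
see Theorem \ref{main}. The proof uses no computer calculation.

We begin with a square grid whose edges have nearly equal lengths. The configuration space of a rhombus has three components, see for example \cite{KM}. We choose a component for one face at a time and then perturb the lengths, in the spirit of Vakil's Schubert induction \cite{V}. The resulting count obeys the recursion which Panzer and Yeats \cite{PY} use for their Martin invariant, and is the partition function of a loop model in which closed loops have weight $-2$.

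This model belongs to a family studied by Martins, Nienhuis and Rietman \cite{MNR}, and the methods of statistical physics predict its growth rate. Most of our work goes into proving that the predicted value is a lower bound. We construct eigenvectors by a version of the nested Bethe ansatz of Martins and Ramos \cite{MR}, written as a matrix product as in \cite{AL}, and show that they are non-zero. We then solve the Bethe equations by minimising a function of the kind introduced by Yang and Yang \cite{YY}. We end with some open problems.

\section{Definitions and notation}

A {\em realisation} of a graph $G=(V,E)$ is a map $p:V\to\R^2$, and we identify $\R^2$ with $\C$. It is {\em generic} if its real coordinates are algebraically independent over $\mathbb{Q}$. Two realisations are {\em equivalent} if they give each edge the same length, and {\em congruent} if they differ by an isometry. The graph is {\em isostatic} if $|E|=2|V|-3$ and the derivative of the squared edge lengths has rank $|E|$ at some realisation. In this case $r(G)$ is the maximum, over generic $p$, of the number of congruence classes of realisations equivalent to $p$.

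We write $[m]=\{1,\ldots,m\}$ and $\I=\sqrt{-1}$. If $w=(w_1,\ldots,w_m)$ is an ordering of a set, then $w^p$ is obtained from $w$ by interchanging $w_p$ and $w_{p+1}$, and $w^+=(w_2,\ldots,w_m,w_1)$. Put $\Delta(y)=\prod_{p<q}(y_p-y_q)$. For every constant $c$ we have
\begin{equation}\label{alt}
\sum_{w}{\rm sgn}(w)\prod_{p<q}(c+y_{w_p}-y_{w_q})=m!\,\Delta(y),
\end{equation}
where $w$ runs over the orderings of $[m]$. Indeed the left hand side is alternating and has degree at most that of $\Delta$, so only its terms of top degree survive.

\section{Frameworks on a square grid}

Let $Q_k$ be the square grid with $(k+1)^2$ vertices. Number its $k^2$ bounded faces row by row, from bottom to top and from left to right. A {\em pairing} of a face is one of the three partitions of its edges into two pairs. A sequence $\alpha$ of pairings of the first $s$ faces generates an equivalence relation on the edges of $Q_k$, whose classes we call {\em strands}. We say that $\alpha$ is {\em admissible} if, for each $j\leq s$, the left and bottom edges of face $j$ lie in different strands of the first $j-1$ pairings. No strand then closes up, so each strand can be drawn as an arc crossing its edges in turn.

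Let $a_k$ be the number of admissible sequences of length $k^2$. Each of them has $2k$ strands, whose ends define a perfect matching of the $4k$ boundary edges.

The vertical edges and the bottom row of $Q_k$ form a spanning tree. Let $\TT\cong(S^1)^{k^2+2k}$ be the set of realisations in which the bottom left vertex is at $0$ and the edges of this tree have length one. Define $F_s:\TT\to\R$ to be the squared length of the top edge of face $s$, minus one. For an admissible $\alpha$, let $\TT^\alpha\subseteq\TT$ be the set on which paired edges, directed anticlockwise around their face, have opposite vectors. Equivalently, all edges of a strand have the same vector when directed from the right of the strand to its left.

\begin{lemma}\label{tori}
Let $\alpha$ be admissible of length $s$.\\
(a) $\TT^\alpha$ is a torus of dimension $k^2+2k-s$. The vectors of the strands, other than the top edges of the faces after face $s$, are $S^1$-valued coordinates on it.\\
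(b) If $s<k^2$, then three of these coordinates $a,b,c$, with suitable signs, satisfy
\begin{equation}\label{rhombus}
F_{s+1}=(a+b)(b+c)(c+a)/(abc)\quad\mbox{on }\TT^\alpha,
\end{equation}
provided that $\alpha$ has an admissible extension. The three factors define the tori of its three extensions.
\end{lemma}
\bproof Part (a) is clear when $s=0$. Suppose that it holds for $\alpha$ and that $\alpha$ has an admissible extension. Let $a,b,c$ be the anticlockwise vectors of the left, bottom and right edges of face $s+1$. The right and top edges are strands by themselves, and the other two edges lie in different strands. Hence $a,b,c$ are distinct coordinates up to sign, and
$$F_{s+1}=(a+b+c)(a^{-1}+b^{-1}+c^{-1})-1,$$
which is (\ref{rhombus}). The four vectors of the face sum to zero, so each pairing is equivalent to the vanishing of one factor. This eliminates one coordinate and gives (a) for the extension. \eproof

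For a perfect matching $\pi$ of the boundary edges, let $P_\pi\cong(S^1)^{2k}$ be the set of realisations of the boundary cycle with unit edges, with the bottom left vertex at $0$, and with opposite anticlockwise vectors on matched edges. If $\alpha$ has length $k^2$ and matching $\pi$, then restriction to the boundary is a diffeomorphism $\TT^\alpha\to P_\pi$. Fix a boundary edge $e_0$ at the bottom left vertex.

\begin{lemma}\label{chords}
There are $2k-1$ non-crossing chords of the boundary cycle such that the map $h:P_\pi\to S^1\times\R^{2k-1}$, given by the vector of $e_0$ and the squared lengths of these chords, is a local diffeomorphism at some point.
\end{lemma}
\bproof Choose a point of $P_\pi$ at which two edges are not parallel, and colour the boundary vertices by their positions. This colouring is proper and uses at least three colours. Any polygon with such a colouring has a properly coloured triangulation. To see this, suppose first that some colour occurs once, and join that vertex to all the others. Otherwise take three consecutive vertices of different colours, cut off the middle one and use induction.

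The chords of this triangulation have non-zero lengths on a non-empty open subset of $P_\pi$. There, their lengths and the vector of $e_0$ determine the polygon up to finitely many choices. By the constant rank theorem, the differentials of these functions span the cotangent space at some point. We extend the differential of the direction of $e_0$ to a basis. \eproof

\begin{theorem}\label{grid}
There is a planar isostatic graph $G_k$ which has $Q_k$ as a spanning subgraph and satisfies $r(G_k)\geq a_k/(2(4k)^{2k})$.
\end{theorem}
\bproof Choose $\pi$ so that the set $\mathcal A$ of admissible sequences of length $k^2$ with matching $\pi$ has size at least $a_k/(4k)^{2k}$. Construct $G_k$ by drawing the chords of Lemma \ref{chords} in the outer face of $Q_k$. It has $2k(k+1)+2k-1=2(k+1)^2-3$ edges.

Let $\TT^\alpha_s$ be the torus of the first $s$ terms of $\alpha$ and put $H_s=(F_{s+1},\ldots,F_{k^2},h)$. We show by downward induction on $s$ that there are points $p_\alpha\in\TT^\alpha_s$, $\alpha\in\mathcal A$, such that:
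\begin{itemize}
\item[(i)] $H_s$ takes the same value at every $p_\alpha$;
\item[(ii)] the restriction of $H_s$ to $\TT^\alpha_s$ is a local diffeomorphism at $p_\alpha$;
\item[(iii)] $p_\alpha\neq p_\beta$ whenever $\alpha\neq\beta$ agree in their first $s$ terms.
\end{itemize}
The case $s=k^2$ follows from Lemma \ref{chords}. Suppose that we have such points for some $s\geq1$. As the common value of $H_s$ varies in a small open set, (ii) lets each $p_\alpha$ vary over an open subset of $\TT^\alpha_s$, and (i)--(iii) persist. By avoiding finitely many closed nowhere dense sets, we may assume that exactly one of the three factors of $F_s$ vanishes at each $p_\alpha$. Then $F_s$ is zero on $\TT^\alpha_s$, and its restriction to $\TT^\alpha_{s-1}$ has non-zero differential at $p_\alpha$. This gives (i) and (ii) for $s-1$. If $\alpha$ and $\beta$ first differ in term $s$, then different factors vanish at $p_\alpha$ and $p_\beta$, so (iii) also holds.

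Now take $s=0$, and consider all realisations with the bottom left vertex at $0$ and with $e_0$ in the direction common to the $p_\alpha$. On this space the edge length map of $G_k$ is a local diffeomorphism at each of the $|\mathcal A|$ distinct points $p_\alpha$, and takes the same value at all of them. Hence $G_k$ is isostatic, and a generic realisation close to one $p_\alpha$ is equivalent to at least $|\mathcal A|$ points of this space. At most two of these lie in any congruence class. \eproof

\section{Transfer matrices}

We next bound $a_k$ by linear algebra. Let $W_0$ be the complex vector space with basis $e_+,e_-$, and obtain $W_l$ from $W_{l-1}$ by adding basis vectors $f_l,\bar f_l$, for $l=1,2$. Define a bilinear form $\eps$ by
$$\eps(e_+,e_-)=\eps(e_-,e_+)=\eps(f_l,\bar f_l)=1,\qquad\eps(\bar f_l,f_l)=-1,$$
and $\eps=0$ on all other pairs of basis vectors. Put $\eta_0=e_+\ot e_-+e_-\ot e_+$ and $\eta_l=\eta_{l-1}+\bar f_l\ot f_l-f_l\ot\bar f_l$. For basis vectors $a,b$ of $W_l$ put $U(a\ot b)=\eps(a,b)\eta_l$, and put $X(a\ot b)=b\ot a$ if $a,b\in W_0$ and $X(a\ot b)=-b\ot a$ otherwise.

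Draw $X$ as a crossing, $\eps$ as a cap and $\eta=\eta_l$ as a cup. The operator $X$ is an involution which satisfies the braid relation, and a check on basis vectors gives
$$\eps X=\eps,\qquad(\eps\ot1)(1\ot\eta)=1,\qquad(\eps\ot1)(1\ot X)=(1\ot\eps)(X\ot1),$$
the reflections of these relations, and $\eps\eta=2-2l$. These are the defining relations of Brauer's diagrams \cite{Br,LZ}. Thus a composite of crossings, caps and cups depends only on the way it matches its ends, except for a factor $2-2l$ for each closed loop. Put
$$R(x)=R^l(x)=1+xX+\frac{x}{l-x}\,U,$$
where $R^0(x)=1+xX-U$, and write $R_p$ for its action on tensor factors $p$ and $p+1$. We have $R(x)R(-x)=1-x^2$ and the Yang--Baxter equation
\begin{equation}\label{ybe}
R_1(x)R_2(x+y)R_1(y)=R_2(y)R_1(x+y)R_2(x).
\end{equation}
These identities are due to Zamolodchikov and Zamolodchikov \cite{ZZ}. They are identities between diagrams, valid for every loop weight $2-2l$.

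Given parameters $\theta_1,\ldots,\theta_k$, define operators $M_{ba}(u)$ on $W_l^{\ot k}$, for basis vectors $a,b$, by
$$R_k(u-\theta_k)\cdots R_1(u-\theta_1)(a\ot\xi)=\sum_bM_{ba}(u)\xi\ot b.$$
Let $z_1,z_2\in\C\setminus\{0\}$. Let $g$ be the diagonal map, with entries $g_a$, which fixes $W_0$ and multiplies $f_l$ by $z_l$ and $\bar f_l$ by $z_l^{-1}$. Define the twisted shift $\tau$ by $\tau(\xi\ot a)=g_a\,a\ot\xi$.

From now on $k$ is even. Put $\phi(u)=\prod_i(u-\theta_i)$. The {\em transfer matrix} is the operator
$$T(u)=\phi(u-2)\sum_ag_aM_{aa}(u)$$
on $W_2^{\ot k}$. It is a polynomial in $u$ of degree at most $2k$. Let $T_k$ denote $T(1)$ in the case when $g=1$ and all $\theta_i=0$.

\begin{lemma}\label{count}
Every eigenvalue $\Lambda$ of $T_k$ satisfies $|\Lambda|^k\leq36^ka_k$.
\end{lemma}
\bproof Here $l=2$ and $R(1)=1+X+U$. Apply one copy of $R(1)$ for each face of $Q_k$, in order, with inputs on the left and bottom edges and outputs on the top and right edges. This gives an operator $D$ on $W_2^{\ot2k}$, and the three terms of $R(1)$ correspond to the three pairings.

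We claim that the product of the first $s$ copies is the sum of the diagrams of the admissible sequences of length $s$. If a diagram joins the two inputs of the next face, then it is annihilated, since $R(1)\eta_2=(1+1-2)\eta_2=0$. Otherwise it is replaced by the diagrams of its three extensions. This proves the claim.

A diagram without closed loops has all its entries in $\{0,1,-1\}$, so the entries of $D$ have modulus at most $a_k$. Each entry of the $6^k\times6^k$ matrix $T_k^k$ is a sum of $6^k$ entries of $D$. The lemma follows. \eproof

Our next lemma recognises eigenvectors of $T(u)$. We call a tensor {\em even} if each basis tensor occurring in it has an even number of factors from $W_0$.

\begin{lemma}\label{interp}
Suppose that $\theta_i-\theta_j\notin\Z$ for $i\neq j$. Let $\Psi(w)\in W_2^{\ot k}$, for $w$ an ordering of $[k]$, be even tensors such that
\begin{equation}\label{exch}
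R_p(x)\Psi(w)=(1-x)\Psi(w^p),\quad\mbox{where }x=\theta_{w_p}-\theta_{w_{p+1}},
\end{equation}
and $\tau\Psi(w^+)=t_{w_1}\Psi(w)$ for non-zero scalars $t_1,\ldots,t_k$. Let $\Lambda(u)$ be a polynomial of degree at most $2k$ in which $u^{2k}$ has coefficient ${\rm tr}\,g$, and such that
$$\Lambda(\theta_i)=t_i\,\phi(\theta_i-1)\phi(\theta_i-2),\qquad\Lambda(\theta_i+2)=t_i^{-1}\phi(\theta_i+1)\phi(\theta_i+2)$$
for all $i$. Then $\Psi=\Psi(1,\ldots,k)$ satisfies $T(u)\Psi=\Lambda(u)\Psi$.
\end{lemma}
\bproof Put $\tilde R(x)=(2-x)R(x)=(2-x)+x(2-x)X+xU$ and $x_j=\theta_1-\theta_j$. Since $\tilde R(0)=2$ we have
$$T(\theta_1)=2\,\tau\,\tilde R_{k-1}(x_k)\cdots\tilde R_1(x_2).$$
We also have $\tilde R(2)=2U$ and, term by term, $\tilde R_2(2+x)(\eta\ot1)=\tilde R_1(-x)(1\ot\eta)$. Using this to move the cup from left to right gives
$$T(\theta_1+2)=2\,\tilde R_1(-x_2)\cdots\tilde R_{k-1}(-x_k)\,\tau^{-1}.$$
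Hence $T(u)\Psi=\Lambda(u)\Psi$ at $u=\theta_1$ and $u=\theta_1+2$. By (\ref{ybe}), $R_p(\theta_p-\theta_{p+1})$ intertwines $T(u)$ with the transfer matrix in which $\theta_p$ and $\theta_{p+1}$ are interchanged. So (\ref{exch}) gives the same conclusion at every $\theta_i$ and $\theta_i+2$.

The coefficient of $x^2$ in $\tilde R(x)$ is $-X$. Since $k$ is even, the coefficient of $u^{2k}$ in $T(u)$ acts on even tensors as ${\rm tr}\,g$. Thus $T(u)\Psi-\Lambda(u)\Psi$ has degree less than $2k$ and has $2k$ zeros. \eproof

\section{Constructing eigenvectors}

We will build the tensors of Lemma \ref{interp} in two steps, passing from $W_0$ to $W_1$ and then to $W_2$. Fix $l\in\{1,2\}$ and write $f=f_l$, $\bar f=\bar f_l$ and $z=z_l$. Give $f$, the vectors of $W_{l-1}$, and $\bar f$ the {\em degrees} $0$, $1$ and $2$. Then $R^l$ preserves total degree. When we multiply vectors whose coordinates are operators, we tensor the vectors and compose the operators. A star denotes a dual basis vector.

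Let $\mathfrak n$ be the Lie algebra of maps of $W_l$ spanned by $\bar f\mapsto f$ and, when $l=2$, also by
$$(f_1\mapsto f,\ \bar f\mapsto-\bar f_1)\quad\mbox{and}\quad(\bar f_1\mapsto f,\ \bar f\mapsto f_1),$$
where all other basis vectors are sent to zero. The first map is central and spans a space containing all commutators. For $\nu\in\mathfrak n$, the operator $\nu\ot1+1\ot\nu$ commutes with $X$ and $U$.

Given $\la_1,\ldots,\la_m\in\C$, put $\kappa_j(u)=(u-\la_j-1)/(u-\la_j)$. From operators $A(u)$, and vectors $b_1,\ldots,b_m$ in $W_{l-1}$ with operator coordinates $b_{j,a}$, we form
$$c_{ij}=\frac{-x\,\eps(b_ib_j)}{(x+1)(x+1-l)},\quad\mbox{where }x=\la_i-\la_j,$$
cancelling the factor $x$ when $l=1$. We then put $Z(u)=fA(u)+B(u)+\bar fF(u)$, where
\begin{equation}\label{BF}
B(u)=\sum_j\frac{b_jA(u)}{u-\la_j},\qquad F(u)=\sum_{i<j}(\kappa_i(u)\kappa_j(u)-1)\,c_{ij}A(u).
\end{equation}
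Finally, let $b=\sum_jb_j$ and $C=\sum_{i<j}c_{ij}$, and put $\hat\nu=f^*(\nu\bar f)\,C-f^*(\nu b)$ for $\nu\in\mathfrak n$.

\begin{lemma}\label{ops}
Suppose that $\la_i-\la_j\notin\Z$ for $i\neq j$. Then there are operators $A(u)$ and $b_{j,a}$ on a space $\KK=\bigoplus_{J\subseteq[m]}\KK_J$, with $\KK_\emptyset=\C$, which have the following properties.\\
(a) $A(u)$ acts on $\KK_J$ as $\prod_j(\la_j-u)\prod_{j\notin J}\kappa_j(u)$. Each $b_{j,a}$ maps $\KK_J$ to $\KK_{J-j}$ if $j\in J$, and to zero otherwise.\\
(b) $R^l(x)Z(u)Z(v)=(1-x)Z(v)Z(u)$, where $x=u-v$.\\
(c) $R^{l-1}(x)\,b_ib_j=-(1+x)\,b_jb_i$, where $x=\la_i-\la_j$ and $i\neq j$.\\
(d) The map $\xi\mapsto b_1\cdots b_m\xi$ is a bijection from $\KK_{[m]}$ to $W_{l-1}^{\ot m}$.\\
(e) $\nu\mapsto\hat\nu$ is a representation of $\mathfrak n$, and $e^{-\hat\nu}A(u)e^{\hat\nu}=f^*(e^\nu Z(u))$.
\end{lemma}
\bproof Form the operators $M_{af}(u)$ on $\HH=W_l^{\ot m}$ with parameters $\la_1,\ldots,\la_m$. In this proof we define $Z,A,B,F$ by
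$$Z(u)=\sum_aa\,M_{af}(u)=fA(u)+B(u)+\bar fF(u),$$
and derive (\ref{BF}). Part (b) follows from (\ref{ybe}) and $R(x)(f\ot f)=(1-x)f\ot f$. Its $f\ot f$ component shows that the $A(u)$ commute. The operators $A,B,F$ lower total degree by $0,1,2$ respectively.

Grade $\HH$ by the sequence $d\in\{0,1,2\}^m$ of the degrees of its factors. The operator $A(u)$ cannot increase any partial sum $d_1+\cdots+d_j$, so it is block triangular. Its diagonal block for $d$ is the scalar $\omega_d(u)=\prod_j\omega_{d_j}(u-\la_j)$, where
$$\omega_0(x)=1-x,\qquad\omega_1(x)=-x,\qquad\omega_2(x)=-x(l-1-x)/(l-x).$$
The ratio of any two of these three functions is non-constant and has all its zeros and poles in $\Z$. Hence the functions $\omega_d$ are distinct, and $\HH$ is a direct sum of common eigenspaces $\HH_d$ of the $A(u)$, with the same dimensions and total degrees as the blocks. Let $\KK_J=\HH_d$ when $d$ is the indicator vector of $J$.

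Fix such a $d$, and consider the blocks of our operators from $\HH_d$ to some $\HH_{d'}$ of smaller total degree. Put $\delta=\omega_{d'}/\omega_d-1$. Then $\delta$ has a simple pole at $\la_j$ whenever $d_j=1$ and $d'_j=0$.

The $W_{l-1}\ot f$ component of (b) is
$$B(u)A(v)-xA(u)B(v)=(1-x)B(v)A(u).$$
So the block $\hat B(u)$ of $B(u)/\omega_d(u)$ satisfies $\hat B(u)=(1+(u-v)\delta(u))\hat B(v)$. If this block is non-zero, then $\hat B(v)$ is a constant divided by $v-\la$, where $\la=u+1/\delta(u)$ must be independent of $u$. Thus $\delta(u)=-1/(u-\la)$. Since the total degree drops, some $j$ has $d_j=1$ and $d'_j=0$. Hence $\la=\la_j$ and $\omega_{d'}=\kappa_j\omega_d$, so $\HH_{d'}=\KK_{J-j}$. This defines the $b_j$, and proves (a) and the first half of (\ref{BF}).

Put $y=x/(l-x)$ and $Y=A(u)F(v)-F(u)A(v)+\eps(B(u)B(v))$. The components of (b) of degree two are
\begin{align}
A(u)F(v)-xF(u)A(v)-yY&=(1-x)A(v)F(u),\label{d1}\\
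F(u)A(v)-xA(u)F(v)+yY&=(1-x)F(v)A(u),\label{d2}\\
(1+xX)B(u)B(v)+y\,\eta_{l-1}Y&=(1-x)B(v)B(u).\label{d3}
\end{align}
Suppose that the total degree drops by two. Adding (\ref{d1}) and (\ref{d2}) shows that the block of $F(u)$ is $\omega_d(u)\delta(u)c$ for a constant operator $c$. Let $\beta$ be the block of $B(u)B(v)/(\omega_d(u)\omega_d(v))$. Then (\ref{d2}) becomes
\begin{equation}\label{d4}
\big[(1-y)(\delta(u)-\delta(v))+(y-x)\delta(u)\delta(v)\big]\,c=-y\,\eps(\beta).
\end{equation}
There are $i<j$ with $d_i=d_j=1$ and $d'_i=d'_j=0$. Take residues at $u=\la_i$ and $v=\la_j$, so that now $x=\la_i-\la_j$. The bracket has a non-zero double residue, since $y-x=y(x+1-l)\neq0$. Hence $c=0$ unless $\beta\neq0$, which requires $\HH_{d'}=\KK_{J-i-j}$.

For this block the double residues of $\delta(u)\delta(v)$ and $\beta$ are $(x^2-1)/x^2$ and $\frac{x-1}{x}b_ib_j$. So (\ref{d4}) gives $c=c_{ij}$, which completes the proof of (\ref{BF}). The double residue of $Y/(\omega_d(u)\omega_d(v))$ is now
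$$\frac{x^2-1}{x^2}c_{ij}+\frac{x-1}{x}\eps(b_ib_j)=\frac{x-1}{x}\cdot\frac{l-x}{l-1-x}\,\eps(b_ib_j).$$
Therefore (\ref{d3}) gives $\frac{x-1}{x}R^{l-1}(x)b_ib_j=(1-x)\frac{x+1}{x}b_jb_i$, which is (c).

Suppose that $\xi\in\KK_{[m]}$ and $b_1\cdots b_m\xi=0$. By (c) the same holds for every ordering, so the $\KK_\emptyset$ component of $Z(u_1)\cdots Z(u_m)\xi$ is zero for all $u_1,\ldots,u_m$. Now apply $Z(\la_1),\ldots,Z(\la_m)$ to $\xi$ in turn. When $Z(\la_j)$ is applied, the first $j-1$ factors of $\HH$ are already equal to $f$ and contribute non-zero scalars, $R(0)=1$ leaves $f$ in factor $j$, and the remaining copies of $R$ are invertible. The result is thus $f^{\ot m}$ tensored with the image of $\xi$ under an invertible map. So $\xi=0$, and (d) follows by comparing dimensions.

Let $\bar\nu$ be the usual action of $\nu\in\mathfrak n$ on the tensor power $\HH$. Since this action commutes with $R$ and $\nu f=0$, we have $[A(u),\bar\nu]=f^*(\nu Z(u))$ and $e^{-\bar\nu}A(u)e^{\bar\nu}=f^*(e^\nu Z(u))$. On $\KK$ we have $B(u)=[b,A(u)]$ and $F(u)=[A(u),C]$, by (a) and (\ref{BF}). So the map $\bar\nu-\hat\nu:\KK\to\HH$ commutes with every $A(u)$. It also lowers total degree, and hence is zero. This proves (e). \eproof

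We use these operators to lift tensors from $W_{l-1}$ to $W_l$. We must allow some of the $\la_j$ to coincide, so we now assume only that
\begin{equation}\label{sep}
\la_i-\la_j\neq\pm1,\qquad\theta_i-\la_j\notin\{0,1\},\qquad\theta_i-\theta_j\notin\Z\ \ (i\neq j).
\end{equation}
Suppose that tensors $\Phi(w)\in W_{l-1}^{\ot m}$, for $w$ an ordering of $[m]$, satisfy
\begin{align}
R^{l-1}_p(x)\Phi(w)&=-(1+x)\Phi(w^p),\quad\mbox{where }x=\la_{w_p}-\la_{w_{p+1}},\label{in1}\\
\textstyle\prod_i\kappa_{w_1}(\theta_i)\;\tau\Phi(w^+)&=z\,\Phi(w).\label{in2}
\end{align}
Regard $A_i=A(\theta_i)$ and $b_{j,a}$ as formal letters, and define a linear functional $\langle\cdot\rangle$ on words as follows. It is zero unless each $j\in[m]$ is the index of exactly one letter $b_{j,a}$. Otherwise, move every $A_i$ to the right end by the rule $A_ib_{j,a}=\kappa_j(\theta_i)b_{j,a}A_i$ and replace it there by $\prod_j(\la_j-\theta_i)$. Then replace $b_{w_1,a_1}\cdots b_{w_m,a_m}$ by the coefficient of $a_1\ot\cdots\ot a_m$ in $\Phi(w)$. The {\em lift} of $\Phi$ is the family
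$$\Psi(w)=\langle Z(\theta_{w_1})\cdots Z(\theta_{w_k})\rangle\in W_l^{\ot k},$$
where $w$ now runs over the orderings of $[k]$.

\begin{lemma}\label{lift}
The lift $\Psi$ satisfies (\ref{exch}) with $R=R^l$, and
\begin{equation}\label{out}
\textstyle\prod_j\kappa_j(\theta_{w_1})\;\tau\Psi(w^+)=z\,\Psi(w).
\end{equation}
Furthermore, if $\nu\in\mathfrak n$ and $\nu'=g\nu g^{-1}$, then
\begin{equation}\label{over}
(f^*e^\nu)^{\ot k}\,\Psi(w)=\langle e^{\hat\nu'}e^{-\hat\nu}\rangle\prod_{i,j}(\la_j-\theta_i).
\end{equation}
\end{lemma}
\bproof Suppose first that $\la_i-\la_j\notin\Z$ for $i\neq j$. By Lemma \ref{ops}(c),(d) and (\ref{in1}), there is a $\xi\in\KK_{[m]}$ with $\Phi(w)=b_{w_1}\cdots b_{w_m}\xi$ for all $w$. Then $\langle\Omega\rangle$ is the $\KK_\emptyset$ component of $\Omega\xi$ for each word $\Omega$. So Lemma \ref{ops}(b),(e) give (\ref{exch}) and
\begin{equation}\label{conj}
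(f^*e^\nu)^{\ot k}\,\Psi(w)=\langle e^{-\hat\nu}A_1\cdots A_ke^{\hat\nu}\rangle.
\end{equation}
We have not used (\ref{in2}), and $\Phi(1,\ldots,m)$ can be any tensor. By (\ref{in1}), each $\Phi(w)$ is a linear function of this tensor whose coefficients are rational in the $\la_j$ and regular under (\ref{sep}). The coefficients in (\ref{BF}) are also regular there. Hence (\ref{exch}) and (\ref{conj}) hold under (\ref{sep}) by continuity.

For words which contain each $A_i$ exactly once, the definition of $\langle\cdot\rangle$ and (\ref{in2}) give
$$\textstyle\prod_j\kappa_j(\theta_i)\,\langle\Omega A_i\rangle=\langle A_i\Omega\rangle,\qquad g_a\langle\Omega\,b_{j,a}\rangle=z\langle b_{j,a}\Omega\rangle.$$
Since $g$ preserves $\eps$, we also have $\langle\Omega c_{ij}\rangle=z^2\langle c_{ij}\Omega\rangle$. Moving the letters of each coordinate of $Z(\theta_{w_1})$ from the right end to the left end gives (\ref{out}), because $g_f=z$ and $g_{\bar f}z^2=z$. The same rules give $\langle\Omega\hat\nu\rangle=\langle\hat\nu'\Omega\rangle$, and so turn (\ref{conj}) into (\ref{over}). \eproof

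We can now construct eigenvalues. Equations (\ref{be1}) and (\ref{be2}) below are the {\em Bethe equations}.

\begin{theorem}\label{bethe}
Let $k=2m$. Let $\theta_1,\ldots,\theta_k$, $\la_1,\ldots,\la_k$ and $\mu_1,\ldots,\mu_m$ be distinct numbers with real parts $0$, $-\frac12$ and $-1$ respectively. Put $L(u)=\prod_j(u-\la_j)$ and $N(u)=\prod_j(u-\mu_j)$. Suppose that none of $z_1^2$, $z_2^2$, $z_1z_2$, $z_2/z_1$ is equal to one, and that
\begin{align}
\frac{L(\mu+1)}{L(\mu)}\,\frac{N(\mu-1)}{N(\mu+1)}&=-z_1&&\mbox{for each root $\mu$ of $N$},\label{be1}\\
\frac{\phi(\la+1)}{\phi(\la)}\,\frac{N(\la)^2}{N(\la-1)^2}\,\frac{L(\la-1)}{L(\la+1)}&=-\frac{z_2}{z_1}&&\mbox{for each root $\la$ of $L$}.\label{be2}
\end{align}
Then $S(u)=[z_1L(u-2)N(u-1)+L(u-1)N(u-3)]/N(u-2)$ is a polynomial, and $T(u)$ has the eigenvalue
\begin{multline*}
\Lambda(u)=z_2\,\phi(u-1)\phi(u-2)\frac{L(u)}{L(u-1)}+\frac{\phi(u)\phi(u-2)S(u)^2}{z_1L(u-1)L(u-2)}\\
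+z_2^{-1}\phi(u)\phi(u-1)\frac{L(u-3)}{L(u-2)}.
\end{multline*}
\end{theorem}
\bproof We first apply Lemma \ref{lift} with $l=1$. The $\la_i$ play the part of the $\theta_i$. The inner indices are the $2m$ symbols $1^+,\ldots,m^+,1^-,\ldots,m^-$, in this order, and $j^\pm$ has parameter $\mu_j$. Put $d(i^\pm,j^\pm)={\rm sgn}(j-i)$ and $d(i^\pm,j^\mp)=1+\mu_i-\mu_j$. For an ordering $w$ whose terms have signs $s_1,\ldots,s_{2m}$, put
$$\Phi(w)=\prod_{p<q}d(w_p,w_q)\;e_{s_1}\ot\cdots\ot e_{s_{2m}}.$$
Since $R^0(x)(e_s\ot e_{s'})=(x+ss')\,e_{s'}\ot e_s$, this family satisfies (\ref{in1}). If $w_1=j^\pm$, then $\tau\Phi(w^+)=-\frac{N(\mu_j-1)}{N(\mu_j+1)}\Phi(w)$, so (\ref{in2}) is (\ref{be1}). Let $\Psi'$ be the lift. It has total degree $2m$ and is therefore even.

Put $\chi=f_1^*+\bar f_1^*$. By (\ref{over}), with $\nu$ the map $\bar f_1\mapsto f_1$, the number $\chi^{\ot k}\Psi'(w)$ is independent of $w$ and is a non-zero multiple of $(z_1^2-1)^m\langle C^m\rangle$. Only the terms $c_{i^+j^-}$ of $C$ contribute, and we obtain
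$$(-1)^m\langle C^m\rangle=\sum_{v,w}{\rm sgn}(v)\,{\rm sgn}(w)\prod_{p<q}(1+\mu_{v_p}-\mu_{w_q})(1+\mu_{w_p}-\mu_{v_q}),$$
where $v,w$ run over the orderings of $[m]$. For fixed $v$ the sum over $w$ is $\det(D_q(\mu_j))$, where
$$D_q(y)=\prod_{p<q}(1+\mu_{v_p}-y)\prod_{p>q}(1+y-\mu_{v_p}).$$
Each $D_q$ has degree $m-1$, so $\det(D_q(y_j))$ is a constant times $\Delta(y)$. The matrix is triangular when $y_j=1+\mu_{v_j}$, which shows that the constant is $\prod_{p<q}(2+\mu_{v_p}-\mu_{v_q})$. By (\ref{alt}), $(-1)^m\langle C^m\rangle=m!\,\Delta(\mu)^2\neq0$. Thus $\chi^{\ot k}\Psi'(w)\neq0$.

We next apply Lemma \ref{lift} with $l=2$, with inner parameters $\la_1,\ldots,\la_k$, and with
$$\Phi'(w)=\Psi'(w)\prod_{p<q}\frac{1+\la_{w_p}-\la_{w_q}}{\la_{w_p}-\la_{w_q}}.$$
Equation (\ref{exch}) for $\Psi'$ gives (\ref{in1}) for $\Phi'$. Equation (\ref{out}) for $\Psi'$ gives, with $\la=\la_{w_1}$,
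$$\tau\Phi'(w^+)=-z_1\frac{N(\la)^2}{N(\la-1)^2}\,\frac{L(\la-1)}{L(\la+1)}\,\Phi'(w),$$
so (\ref{in2}) is (\ref{be2}). Let $\Psi$ be the lift. It is even, since $\eps$ pairs $W_0$ only with itself.

To see that $\Psi\neq0$, note that the linear map $\nu\mapsto\nu'-\nu$ of $\mathfrak n$ has the non-zero eigenvalues $z_2^2-1$, $z_2/z_1-1$ and $z_1z_2-1$, and that
$$e^{\nu'}e^{-\nu}=\exp(\nu'-\nu-\tfrac12[\nu',\nu]).$$
Solving first modulo the centre and then in the centre, we can make the last exponent equal to any element of $\mathfrak n$. The $\la_j$ satisfy the hypothesis of Lemma \ref{ops}, so by part (e) of that lemma we can choose $\nu$ with $e^{\hat\nu'}e^{-\hat\nu}=e^{\chi(b)}$. By (\ref{alt}),
$$\langle e^{\chi(b)}\rangle=\frac1{k!}\sum_w\chi^{\ot k}\Phi'(w)=\chi^{\ot k}\Psi'(1,\ldots,k)\neq0.$$
Hence $\Psi(w)\neq0$ by (\ref{over}).

It remains to check that $\Lambda$ satisfies the hypotheses of Lemma \ref{interp}, in which $t_i=z_2L(\theta_i)/L(\theta_i-1)$ by (\ref{out}). Equation (\ref{be1}) says that $S$ is a polynomial. Equation (\ref{be2}) says that the residues of the first two terms of $\Lambda$ cancel at $\la_j+1$, and that those of the last two cancel at $\la_j+2$. So $\Lambda$ is a polynomial of degree at most $2k$. Its coefficient of $u^{2k}$ is $z_2+(z_1+1)^2/z_1+z_2^{-1}={\rm tr}\,g$. Only the first term survives at $\theta_i$ and only the third at $\theta_i+2$, and they have the required values. \eproof

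\section{Solving the Bethe equations}

Let $k=2m$ and let $t\geq0$ be small. We take
$$\theta_j=\I jt,\quad z_1=e^{2\I t},\quad z_2=e^{4\I t},\quad\la_j=-\tfrac12+\I x_j,\quad\mu_j=-1+\I y_j,$$
with $x_1,\ldots,x_k,y_1,\ldots,y_m$ real. Put
$$\zeta(s)=\sum_{h=1}^k\arctan2(s-x_h)-\sum_{h=1}^m\arctan(s-y_h).$$
Since $(\I s+c)/(\I s-c)=-e^{2\I\arctan(s/c)}$, equations (\ref{be1}) and (\ref{be2}) follow from
\begin{equation}\label{l1}
\zeta(y_j)=\pi\big(j-\tfrac{m+1}2\big)+t
\end{equation}
for $j\in[m]$, and
\begin{multline}\label{l2}
\sum_{h=1}^k\arctan2(x_j-ht)+2\sum_{h=1}^m\arctan2(x_j-y_h)\\
-\sum_{h=1}^k\arctan(x_j-x_h)=\pi\big(j-\tfrac{k+1}2\big)+t
\end{multline}
for $j\in[k]$.

For $c\geq0$ let $P_c(s)=\int_0^\infty(1-\cos\omega s)e^{-c\omega}\omega^{-2}d\omega$. Then $P_0(s)=\pi|s|/2$, and $P_c'(s)=\arctan(s/c)$ when $c>0$. Put $P=P_0+P_1$ and
\begin{multline*}
Y_t(x,y)=\sum_{j,h\in[k]}P_{1/2}(x_j-ht)+2\sum_{j,h}P_{1/2}(x_j-y_h)\\
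-\sum_{h<j}P(x_j-x_h)-2\sum_{h<j}P(y_j-y_h)-t\sum_jx_j-2t\sum_jy_j.
\end{multline*}
When $x_1<\cdots<x_k$ and $y_1<\cdots<y_m$, equations (\ref{l1}) and (\ref{l2}) say exactly that $(x,y)$ is a critical point of $Y_t$. We will need the probability densities
$$\rho(s)=\frac{\cosh(\pi s/2)}{\sqrt2\cosh\pi s},\qquad\sigma(s)=\frac1{2\cosh(\pi s/2)},$$
whose characteristic functions are $\hat\rho(\omega)=\cosh(\omega/2)/\cosh\omega$ and $\hat\sigma(\omega)=1/\cosh\omega$.

\begin{lemma}\label{min}
(a) Fix $m$. For all sufficiently small $t\geq0$ the function $Y_t$ has a minimiser, and all these minimisers lie in one bounded set. After reordering, each of them has $x_1<\cdots<x_k$ and $y_1<\cdots<y_m$, and satisfies (\ref{l1}) and (\ref{l2}).\\
(b) Choose a minimiser of $Y_0$ for each $m$. Then the empirical distribution functions of the $x_j$ and of the $y_j$ converge uniformly to those of $\rho$ and $\sigma$ as $m\to\infty$.
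\end{lemma}
\bproof Put $a(\omega)=\sum_je^{\I\omega x_j}-k\hat\rho(\omega)$ and $b(\omega)=\sum_je^{\I\omega y_j}-m\hat\sigma(\omega)$. Write $Y_0$ as a single integral over $\omega$ and complete the square, using
$$2\cosh(\omega/2)\,k\hat\rho-2m\hat\sigma=k,\qquad2\cosh(\omega/2)\,m\hat\sigma=k\hat\rho.$$
This shows that $Y_0$ differs by a constant, depending only on $m$, from
$$\tilde Y=\int_0^\infty\Big[(1+e^{-\omega})\big(\tfrac12|a|^2+|b|^2\big)-2e^{-\omega/2}\,{\rm Re}(a\bar b)\Big]\frac{d\omega}{\omega^2}.$$
The bracket lies between $\frac16(|a|^2+|b|^2)$ and $3(|a|^2+|b|^2)$. By Plancherel's theorem, $\tilde Y$ is therefore bounded above and below by positive absolute constants times $\int_\R(D_x^2+D_y^2)$, where
$$D_x(s)=|\{j:x_j\leq s\}|-k\int_{-\infty}^s\rho,\qquad D_y(s)=|\{j:y_j\leq s\}|-m\int_{-\infty}^s\sigma.$$

For fixed $m$, this integral grows at least linearly in the largest of the $|x_j|$ and $|y_j|$. Since $P_{1/2}$ is Lipschitz, the same is true of $Y_t$, uniformly for small $t$. This gives existence and boundedness. If two of the $x_j$, or two of the $y_j$, coincide, then the derivative of $Y_t$ in one of them has a downward jump, owing to the terms $-P_0$. This cannot happen at a minimum, so (a) follows.

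For (b), choose the $x_j$ and $y_j$ independently at random with densities $\rho$ and $\sigma$. Both densities decay exponentially, so the expectation of $\int(D_x^2+D_y^2)$ is $O(m)$. Hence this integral is $O(m)$ at every minimiser of $Y_0$. Thus $D_x/k$ and $D_y/m$ tend to zero in $L^2$. They also tend to zero uniformly, because distribution functions are monotone and those of $\rho$ and $\sigma$ are continuous. \eproof

\begin{lemma}\label{integral}
$\int_\R\log(1+s^{-2})\,\sigma(s)\,ds=2\log\gamma$.
\end{lemma}
\bproof For $0<c<1$ we have
$$\log\frac{s^2+1}{s^2+c^2}=2\int_0^\infty(e^{-c\omega}-e^{-\omega})\cos(\omega s)\,\frac{d\omega}\omega.$$
Integrate against $\sigma$ and let $c\to0$. Expanding $1/\cosh\omega=2\sum_{j\geq0}(e^{-(4j+1)\omega}-e^{-(4j+3)\omega})$, we find that the required integral is
$$2\int_0^\infty\frac{1-e^{-\omega}}{\omega\cosh\omega}\,d\omega=4\log\prod_{j\geq0}\frac{(4j+2)(4j+3)}{(4j+1)(4j+4)}=4\log\frac{\Gamma(1/4)\Gamma(1)}{\Gamma(1/2)\Gamma(3/4)}.$$
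Now use $\Gamma(1/2)^2=\pi$ and $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$. \eproof

\begin{theorem}\label{eigen}
For even $k$, the matrix $T_k$ has an eigenvalue $\Lambda_k$ with $|\Lambda_k|\geq\gamma^{k-o(k)}$.
\end{theorem}
\bproof Fix $k=2m$. For small $t>0$, Theorem \ref{bethe} applies to a minimiser of $Y_t$. By Lemma \ref{min}(a), we can let $t\to0$ along a sequence for which these minimisers converge to a minimiser $(x,y)$ of $Y_0$. Then $T(1)\to T_k$ and the polynomials $L,N,S$ converge. Since $\phi(0)\to0$ and $\phi(\pm1)\to1$, the matrix $T_k$ has the eigenvalue
$$\Lambda_k=\frac{S(1)^2}{L(0)L(-1)}.$$

For real $s$ we have $L(\I s)/L(\I s-1)\cdot N(\I s-2)/N(\I s)=(-1)^me^{2\I\zeta(s)}$. Together with (\ref{l1}) this gives, for every $j\in[m]$,
\begin{equation}\label{sine}
|\Lambda_k|=\lim_{s\to0}\,4\sin^2\big(\zeta(s)-\zeta(y_j)\big)\prod_{h=1}^m\big(1+(s-y_h)^{-2}\big).
\end{equation}
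We must show that the sine does not cancel the product. By Lemma \ref{min}(b) and the symmetry of $\rho$ and $\sigma$, we have $\zeta(0)=o(m)$. Also $\zeta'/m$ converges uniformly to the function with Fourier transform $\pi(2e^{-|\omega|/2}\hat\rho-e^{-|\omega|}\hat\sigma)=\pi\hat\sigma$, that is, to $\pi\sigma$. In particular $\zeta'\geq2$ on $[-1,1]$ when $m$ is large.

By (\ref{l1}) we can choose $j=m/2+o(m)$ with $|\zeta(0)-\zeta(y_j)|\leq\pi/2$. Then $y_j\to0$ by Lemma \ref{min}(b), so for large $m$
$$|\sin(\zeta(0)-\zeta(y_j))|\geq\tfrac2\pi\,|\zeta(0)-\zeta(y_j)|\geq|y_j|.$$
Hence, in the limit (\ref{sine}), the squared sine times the factor $h=j$ is at least one. This remains true when $y_j=0$, since it is then $\zeta'(0)^2$. Thus $|\Lambda_k|\geq\prod_{h\neq j}(1+y_h^{-2})$.

For every constant $K$ the function $\min\{K,\log(1+s^{-2})\}$ is bounded and continuous. Applying Lemma \ref{min}(b) to it, letting $K\to\infty$ and using Lemma \ref{integral}, we obtain $\liminf m^{-1}\log|\Lambda_k|\geq2\log\gamma$. \eproof

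We now have everything needed for our main result.

\begin{theorem}\label{main}
There are planar isostatic graphs $H_n$ on $n$ vertices, for $n\geq3$, such that
$$c(H_n)\geq r(H_n)\geq\left(\frac{\Gamma(1/4)^4}{2\pi^3}-o(1)\right)^n.$$
In particular $r(H_n)\geq2.786^n$ for all sufficiently large $n$.
\end{theorem}
\bproof We may assume that $n\geq9$. Let $k$ be the largest even integer with $(k+1)^2\leq n$, so that $k^2=n-O(\sqrt n)$. Theorem \ref{grid}, Lemma \ref{count} and Theorem \ref{eigen} give
$$r(G_k)\geq\frac{|\Lambda_k|^k}{2\cdot36^k(4k)^{2k}}\geq\gamma^{k^2-o(k^2)}.$$
Obtain $H_n$ from $G_k$ by repeatedly adding a vertex joined to both ends of an edge. This keeps the graph planar and isostatic. It does not decrease $r$, since the new triangle can be attached to every equivalent realisation. \eproof

\section{Closing Remarks and Open Problems}

Theorem \ref{main} shows that the growth rate sought by Jackson and Owen is at least $\gamma$, even if we allow only planar graphs and count only real realisations. We have not proved a matching upper bound. In particular, we have not shown that $a_k\leq\gamma^{k^2+o(k^2)}$, although the methods of \cite{MNR} predict this. We expect that no planar graph does asymptotically better than the square grid.

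\begin{con}
Every planar isostatic graph $G$ on $n$ vertices has $r(G)\leq(\gamma+o(1))^n$.
\end{con}

Our construction depends on the factorisation (\ref{rhombus}), and hence on having about as many $4$-cycles as vertices. We do not know how many real realisations can be obtained from graphs with few short cycles.

\begin{prob}
Is there a constant $\gamma'>\gamma$ such that $r(G)\geq(\gamma')^{|V(G)|}$ for infinitely many isostatic graphs $G$?
\end{prob}

\end{document}
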